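# A short proof of local well-posedness for the two-speed stochastic wave–Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved local well-posedness and convergence of spectral approximations for a quadratic wave–Klein–Gordon system on $\mathbb R^3$ with distinct speeds, driven by noise less than $1/8$ of a derivative rougher than space-time white noise. We give a short, self-contained proof of both theorems, with the same range of parameters, solution class and topologies. The random operators at the centre of the problem are bounded by interpolating between Hölder's inequality and one variance computation. No random matrix or random tensor inequality is used.

## 1. Introduction

Let $c_1,c_2,m>0$ with $c_1\ne c_2$, and put $\Box_1=\partial_t^2-c_1^2\Delta$ and $\Box_2=\partial_t^2-c_2^2\Delta+m^2$. On $\mathbb R^3$ consider

$$\Box_a u_a=u_1u_2+\xi_a,\qquad \xi_a=h_a(D)W_a,\qquad a=1,2. \tag{1}$$

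Here $W_1,W_2$ are independent space-time white noises, and $h_a$ is a smooth real even symbol of order $\beta_a\ge0$. We assume $\beta_*:=\max(\beta_1,\beta_2)<1/8$.

**Previous work.** The best known result for (1) is due to Zhao [10, Theorems 2.33 and 2.34], and we know of no other proof. It uses the paracontrolled ansatz that Gubinelli, Koch and Oh [6] introduced for the quadratic stochastic wave equation on $\mathbb T^3$.

The main step in [10] is the construction of certain random operators. It rests on Gaussian decoupling, two applications of the noncommutative Khintchine inequality, Schatten bounds for four flattenings of a localized frequency kernel, and a finite-rank completion argument. This method is also developed in [11] and is related to the random tensor estimates of Deng, Nahmod and Yue [4]. The other stochastic terms in [10] are built from phase-layer estimates, with separate bounds for time increments and cutoff tails.

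**What is new.** We prove both theorems in full, with three simplifications.

1. *The random operators (Lemma 3).* By Hölder's inequality, a centred block at frequency $N$ has norm $N^{\beta_a+\beta_b+}$ on $L^2$. A variance computation shows that its norm from $H^{3/2+}$ to $H^{-3/2-}$ is smaller by a factor $N^{-3/2}$. By interpolation, the blocks are summable from $H^\theta$ to $H^{-\theta}$ when $\theta>\beta_a+\beta_b$. This is the threshold obtained in [10].
2. *The remaining probability (Lemmas 1 and 2, Section 5).* One scalar oscillatory integral controls both the mean of the operators and the contraction in the cubic term. Only fixed-time estimates are needed. Time continuity and cutoff convergence then follow for all objects at once from multilinearity.
3. *The deterministic theory (Sections 6 and 7).* One bilinear estimate gives existence, uniqueness and stability. Finite propagation is proved without a regularity bootstrap.

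Several ideas are borrowed. The formulation, the use of the speed gap in the contraction, and the two-centre coordinates are those of [10]. The half-derivative smoothing of the first Picard iterate was found in [6]. In [6, 9] the input frequency of a paracontrolled operator is split at a power of the high frequency; one part is estimated deterministically and the other by a Hilbert–Schmidt norm. Our interpolation is a version of that idea acting on input and output together. No result of [6, 9, 10, 11] is used in the proofs.

## 2. Statement

### Notation

Let $a,b\in\{1,2\}$, $\bar a=3-a$, $c_*=\max(c_1,c_2)$ and $\beta=\beta_1+\beta_2$. All times lie in $[0,1]$. Put $\omega_1(q)=c_1|q|$, $\omega_2(q)=(m^2+c_2^2|q|^2)^{1/2}$, and

$$k_a(t,q)=\frac{\sin (t\omega_a(q))}{\omega_a(q)},\qquad I_aF(t)=\int_0^tk_a(t-s,D)F(s)\,ds .$$

Note that $|k_a|\lesssim\langle q\rangle^{-1}$ and $\omega_a(q)=c_a|q|+O(1)$.

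Let $P_N=p_N(D)$, $N=1,2,4,\dots$, be a smooth radial Littlewood–Paley decomposition. For a small aperture $c_0>0$ set

$$S_N=\sum_{M<c_0N}P_M,\qquad \tilde P_N=\tilde p_N(D)=\sum_{c_0N\le M\le N/c_0}P_M,$$

$$f\prec g=g\succ f=\sum_NS_Nf\,P_Ng,\qquad f\circ g=\sum_N\tilde P_Nf\,P_Ng .$$

Any $c_0$ for which $S_Nf\,P_Ng$ has spectrum in $|q|\sim N$ is allowed.

Fix exponents $\kappa,s_1,s_2,\sigma$ and write $\alpha=\frac12+\beta_*+\kappa$, $\nu=\frac12-\beta-\kappa$, $\gamma=s_2-\frac12$. We assume

$$\kappa>0,\qquad \alpha<s_2<s_1+\tfrac14,\qquad s_1<1-\alpha,\qquad 2\beta_*<\sigma<\tfrac14. \tag{2}$$

Such exponents exist because $\beta_*<1/8$, and every choice allowed by [10, Assumption 2.18] satisfies (2). From (2) we get $\beta_*+\kappa<\frac18$, and hence

$$\nu,s_1>\tfrac14,\qquad 0<\gamma<s_1-\tfrac14<\tfrac14,\qquad s_2-1<\tfrac14-\alpha<-\beta-\beta_*-\kappa. \tag{3}$$

Let $\mathcal C^s=B^s_{\infty,\infty}$, and let $b^s$ be the closure of the Schwartz class in $B^s_{2,\infty}$. Define

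$$\begin{aligned}
\mathcal X_T&=C_TH^{s_1}\cap C^1_TH^{s_1-1}\cap L^8_TW^{s_1-1/4,\,8/3},\\
\mathcal Y_T&=C_TH^{s_2}\cap C^1_TH^{s_2-1}\cap L^4_TW^{\gamma,4},\qquad \mathcal Z_T=\mathcal X_T^2\times\mathcal Y_T^2,\\
\mathcal F_T&=L^1_TH^{s_1-1}\times\big(L^1_TH^{s_2-1}+L^{4/3}_TW^{\gamma,4/3}\big),\\
E_T&=C_Tb^\sigma\cap C^1_Tb^{\sigma-1},\qquad \mathcal A^s_T=C_T\mathcal C^s\cap L^\infty_Tb^s .
\end{aligned}$$

Also let $\|f\|_{\mathfrak T}=\sup_{z\in\mathbb Z^3}\langle z\rangle^{-j_0}\|\vartheta(\cdot-z)f\|_{H^{-j_0}}$, where $j_0\ge8$ is fixed and $\vartheta\in C_c^\infty$ equals $1$ on $[-1,1]^3$.

The Cauchy data are $y\in(H^{s_2}\times H^{s_2-1})^2$, with free evolutions $y_a^{\rm lin}$.

### Enhanced data and solutions

A *pair* consists of $\chi,\rho\in C_c^\infty(\mathbb R^3;[0,1])$ with $\rho=1$ within distance $2$ of $\operatorname{supp}\chi$. For $K$ compact, it is *adapted* to $(K,T)$ if $\chi=1$ within distance $c_*T+3$ of $K$.

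An *enhanced datum* for a pair is a tuple $\Xi=(\Psi_a,V_a,\Gamma_a,\mathcal D_a,\mathcal B_{ab})$. Its fields satisfy

$$\begin{gathered}
\Psi_a,V_a,\partial_tV_a\in C_T\mathfrak T,\qquad \rho\Psi_a\in C_T\mathcal C^{-1/2-\beta_a-\kappa},\\
\rho V_a\in\mathcal A_T^{\nu},\qquad \rho\,\partial_tV_a\in\mathcal A_T^{\nu-1},\qquad \Gamma_a\in\mathcal A_T^{-\beta-\beta_a-\kappa}.
\end{gathered}$$

Its operators are bounded, linear and causal:

$$\mathcal D_a:E_T\to L^\infty_Tb^{\sigma-1},\qquad \mathcal B_{ab}:E_T\to L^1_Tb^{\sigma-1},\qquad \mathcal T_{ab}:=\delta_{ab}\mathcal D_a+\mathcal B_{ab}:E_T\to C_TH^{s_2-1}.$$

The norm $\|\Xi\|_T$ is the sum of all these norms. Causal means that the output on $[0,t]$ depends only on the input on $[0,t]$. The reflection

$$w(t+h)=3w(t-\psi(h))-2w(t-2\psi(h)),\qquad \psi(h)=\tfrac t2\tanh(2h/t), \tag{4}$$

extends $E_t$ to $E_T$ with norm at most $7$. So enhanced data can be restricted, and $\|\Xi\|_t\lesssim\|\Xi\|_T$ for $t\le T$.

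For $Z=(X_1,X_2,Y_1,Y_2)\in\mathcal Z_T$ put $U_a=\rho V_a+X_a+Y_a$ and

$$\begin{aligned}
F_X&=\chi\sum_bU_{\bar b}\prec\Psi_b,\\
F_Y&=\chi\sum_b\big(U_{\bar b}\succ\Psi_b+Y_{\bar b}\circ\Psi_b\big)+\chi U_1U_2+\sum_a\Gamma_a+\sum_{a,b}\mathcal T_{ab}U_{\bar b},\\
\mathscr P_{\Xi,y}Z&=\big(I_1F_X,\ I_2F_X,\ y_1^{\rm lin}+I_1F_Y,\ y_2^{\rm lin}+I_2F_Y\big).
\end{aligned}$$

Given also $\Theta\in C_T\mathcal C_{\rm loc}^{-1-\beta-\kappa}$, a fixed point $Z$ of $\mathscr P_{\Xi,y}$ determines

$$u_a=\rho\Psi_a+U_a,\qquad \mathcal N=\chi\Theta+F_X+F_Y.$$

A *local paracontrolled solution* on $[0,T]\times K$ is the restriction of such a triple $(u_1,u_2,\mathcal N)$, for an adapted pair, that satisfies $\Box_au_a=\mathcal N+\xi_a$ there.

A *cutoff family* consists of uniformly bounded real even symbols $\pi_\Lambda\in C_c^\infty$, $\Lambda\ge1$, equal to $1$ for $|q|\le\Lambda/C$ and to $0$ for $|q|\ge C\Lambda$. Put $y_\Lambda=\pi_\Lambda(D)y$. Define $(\Theta_\Lambda,\Xi_\Lambda)$ by taking $\Psi_a=I_a\pi_\Lambda(D)\xi_a$ in

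$$\begin{gathered}
\Theta=\Psi_1\Psi_2,\qquad V_a=I_a\Theta,\qquad \Gamma_a=\chi\big((\rho V_{\bar a})\circ\Psi_a\big),\\
\mathcal T_{ab}w=\chi\big(I_{\bar a}(\chi(w\prec\Psi_b))\circ\Psi_a\big),\qquad \mathcal D_a=\mathbb E\mathcal T_{aa},\qquad \mathcal B_{ab}=\mathcal T_{ab}-\mathbb E\mathcal T_{ab}.
\end{gathered} \tag{5}$$

By independence, $\mathbb E\mathcal T_{ab}=0$ for $a\ne b$.

**Theorem.** *Assume (2) and fix $y$. For each pair there is a measurable, almost surely positive time $\tau=\tau^{\chi,\rho}\le1$ such that the following hold.*

**(a) Enhanced data.** *On $[0,1]$, $(\chi\Theta_\Lambda,\Xi_\Lambda)$ converges in the norms of $C_1\mathcal C^{-1-\beta-\kappa}$ and $\|\cdot\|_1$. The convergence holds in every $L^p(\Omega)$, $p<\infty$, at a polynomial rate. The limit $(\chi\Theta,\Xi)$ is strongly measurable and independent of the cutoff family.*

**(b) Existence and uniqueness.** *For $T<\tau$, the map $\mathscr P_{\Xi,y}$ has exactly one fixed point $Z$ in $\mathcal Z_T$. Extended by zero off $\{T<\tau\}$, it is strongly measurable. It is consistent under restriction in time, and $\Box_au_a=\mathcal N+\xi_a$ in the interior of $\{\chi=1\}$.*

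**(c) Stability.** *Let $T<\tau$. For all enhanced data $\Xi'$ and Cauchy data $y'$ with $d:=\|\Xi-\Xi'\|_T+\|y-y'\|<1$, the maps $\mathscr P_{\Xi',y'}$ are strict contractions of one closed ball of $\mathcal Z_T$. Their fixed points are unique and satisfy $\|Z-Z'\|_{\mathcal Z_T}\lesssim d$.*

**(d) Approximation.** *Take any cutoff family, $\Lambda_n\to\infty$, and a deterministic $T$. There are events $\Omega_{n,T}$, with $\mathbb P(\{T<\tau\}\setminus\Omega_{n,T})\to0$, on which $\mathscr P_{\Xi_{\Lambda_n},y_{\Lambda_n}}$ has a strongly measurable fixed point $Z_n$. In probability on $\{T<\tau\}$,*

$$\begin{aligned}
Z_n&\to Z\ \text{ in }\mathcal Z_T,&\qquad (F_{X,n},F_{Y,n})&\to(F_X,F_Y)\ \text{ in }\mathcal F_T,\\
u_{a,n}&\to u_a\ \text{ in }C_TH^{-1},& \chi u_{1,n}u_{2,n}&\to\mathcal N\ \text{ in }L^1_TH^{-2}.
\end{aligned}$$

*If $\Lambda_n=2^n$, then almost surely, for every $T<\tau$, the fixed points $Z_n$ exist for large $n$ and all these convergences hold.*

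**(e) Localization.** *For any two pairs, the following holds almost surely. Whenever both are adapted to $(K,T)$ and both limiting maps have fixed points in $\mathcal Z_T$, the two triples $(u_1,u_2,\mathcal N)$ agree near $K$ on $[0,T]$.*

*In particular, choose pairs $(\chi_n,\rho_n)$ adapted to $(\overline{B(0,n)},1)$ and put $\tau_n=\min_{j\le n}\tau^{\chi_j,\rho_j}$. The local solutions on $[0,\tau_n)\times\overline{B(0,n)}$ form a compatible family. The lifetimes $\tau_K:=\tau_{\min\{n:\,K\subset B(0,n)\}}$ are measurable, almost surely positive and nonincreasing in $K$.*

**Comparison with [10].** This contains Theorems 2.33 and 2.34 there, where $\mathcal T_{ab}$ is written $T^{\bar a;b,a}$. As in [10], null sets may depend on the pair and on the cutoff family. The almost sure part of (d) is stated there only for $\pi_\Lambda=\pi(\cdot/\Lambda)$.

The norms in [10] have some extra components. They are redundant because

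$$H^{s_j}\subset b^\sigma\subset L^2,\qquad H^{s_j-1},\,W^{\gamma,4/3}\subset H^{-3/4}\subset b^{\sigma-1}\subset H^{-1}.$$

Including them changes only the constants below. Definition 5.3 of [10] also imposes bounds on the operators over subintervals. We do not need these, but we verify them in Section 5.

## 3. Tools

We use the following standard results.

**Gaussian moments** [7]. On Wiener chaoses of order at most $3$, all $L^p(\Omega)$ norms with $2\le p<\infty$ are equivalent. If $F,G$ are centred and jointly Gaussian, $Q$ is a bilinear form, and $G'$ is a copy of $G$ independent of $F$, then

$$\operatorname{Var}Q(F,G)\le2\,\mathbb E|Q(F,G')|^2. \tag{6}$$

In orthonormal Gaussian coordinates this reads $\operatorname{Var}\sum a_{ij}g_ig_j=\frac12\sum|a_{ij}+a_{ji}|^2\le2\sum|a_{ij}|^2$.

**Interpolation** [2]. For a linear operator $B$ and $0<\theta<\theta_1$,

$$\|B\|_{H^\theta\to H^{-\theta}}\le\|B\|_{L^2\to L^2}^{1-\theta/\theta_1}\,\|B\|_{H^{\theta_1}\to H^{-\theta_1}}^{\theta/\theta_1}. \tag{7}$$

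**Products** [1, §2.8], [5]. For $\alpha,\eta>0$,

$$\|f\prec g\|_{H^{-\alpha-\eta}}\lesssim\|f\|_{L^2}\|g\|_{\mathcal C^{-\alpha}},\qquad \|f\succ g\|_{H^{s-\alpha}}\lesssim\|f\|_{H^s}\|g\|_{\mathcal C^{-\alpha}}. \tag{8}$$

The second bound also holds for $f\circ g$ if $s>\alpha$. By the fractional Leibniz rule, multiplication maps $W^{\gamma,p_1}\times W^{\gamma,p_2}$ boundedly to $W^{\gamma,p}$ if $1/p=1/p_1+1/p_2$ and all three exponents lie in $(1,\infty)$.

**Strichartz estimates** [8]. Uniformly in $T\le1$,

$$\|I_aF\|_{\mathcal X_T}+\|y_a^{\rm lin}+I_aG\|_{\mathcal Y_T}\lesssim\|y\|+\|(F,G)\|_{\mathcal F_T},\qquad \|I_aF\|_{L^4_{t,x}}\lesssim\|F\|_{L^{4/3}_{t,x}}. \tag{9}$$

These are the wave estimates for the admissible pairs $(8,8/3)$ and $(4,4)$. On bounded time intervals, low frequencies are covered by Bernstein's inequality and the mass term is a perturbation. We also use that $I_a$ propagates supports at speed at most $c_a$.

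We add three elementary facts. Put $\|f\|_*=\|\langle x\rangle^{-1}f\|_{L^\infty}$ and $\|f\|_{\mathcal C^s_*}=\sup_NN^s\|P_Nf\|_*$.

First, for $\varphi\in C_c^\infty$ and $1\le p\le\infty$,

$$\|\varphi f\|_{B^s_{p,\infty}}\lesssim\|f\|_{\mathcal C_*^s}. \tag{10}$$

Indeed, $\|P_M(\varphi P_Nf)\|_{L^p}\lesssim\|P_Nf\|_*$. If $M\not\sim N$, only the part of $\varphi$ at frequencies $\gtrsim\max(M,N)$ contributes, and its Schwartz seminorms are $O((MN)^{-k})$ for every $k$. Summing in $N$ gives (10). Translating (10) shows that $\mathcal C^s_*\subset\mathfrak T$ for $s>-8$.

Second, for every $k$,

$$\|\chi P_N((1-\rho)f)\|_{L^\infty}\lesssim_k N^{-k}\|f\|_{\mathfrak T}. \tag{11}$$

For $x\in\operatorname{supp}\chi$, the test function $(1-\rho)\check p_N(x-\cdot)$ has Schwartz seminorms $O(N^{-k})$. A partition of unity shows that $\mathfrak T$ embeds continuously in the tempered distributions, so (11) follows.

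Third, let $F$ be a spatially stationary field in chaoses of order at most $3$. For $p<\infty$ and $\eta>0$,

$$\big\|\,\|P_NF\|_*\big\|_{L^p(\Omega)}\lesssim_{p,\eta}N^\eta\|P_NF(0)\|_{L^2(\Omega)}. \tag{12}$$

To see this, write $P_NF$ as its own convolution with a Schwartz kernel at scale $1/N$. Hölder's inequality gives $\|P_NF\|_*\lesssim N^{3/p}\|\langle x\rangle^{-1}P_NF\|_{L^p_x}$. Now take $p$ large and use stationarity and the equivalence of moments.

## 4. Estimates at fixed times

Fix $\varepsilon>0$ and $\theta$ with

$$4\varepsilon<\kappa,\qquad 2\beta_*+2\varepsilon<\theta<\sigma .$$

Put $\mu_a=\beta_a+\varepsilon\in(0,\frac18)$ and $\mu=\mu_1+\mu_2$.

In this section $\Psi_a$ denotes any field $\Psi_a[g]=I_ag(D)W_a$, where

$$g\in C_c^\infty\text{ is real and even},\qquad |g(q)|\le\langle q\rangle^{\mu_a}.$$

The other objects are defined by (5). *Each occurrence of a $\Psi$ may carry its own symbol $g$, and no constant depends on these symbols.*

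Almost surely these fields are smooth in $x$ and $C^1$ in $t$, and they and their derivatives are $O(\langle x\rangle^\eta)$ for every $\eta>0$. All dyadic sums in this section are finite.

For a stationary field define the spectral density $\mathsf S[F]$ by

$$\mathbb E F(x)F(x')=(2\pi)^{-3}\int e^{i(x-x')\cdot q}\,\mathsf S[F](q)\,dq .$$

The density of a product of independent fields is $(2\pi)^{-3}$ times the convolution of their densities.

For $s\le t$, the covariance of $\Psi_a[g](t)$ and $\Psi_a[g'](s)$ has Fourier transform $gg'\Sigma_a$, where, with $\omega=\omega_a(\ell)$,

$$\Sigma_a(s,t,\ell)=\int_0^sk_a(s-r,\ell)k_a(t-r,\ell)\,dr=\frac{s\cos((t-s)\omega)}{2\omega^2}+\frac{\sin((t-s)\omega)-\sin((t+s)\omega)}{4\omega^3}. \tag{13}$$

In particular, $|\Sigma_a|\lesssim\langle\ell\rangle^{-2}$ and $\mathsf S[\Psi_a(t)]\lesssim\langle q\rangle^{2\mu_a-2}$.

### The contraction

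Let $\mathbb E_a$ denote expectation over $W_a$ alone. If $f$ does not depend on $W_a$, then for $s\le t$,

$$\mathbb E_a\Big[P_L\Psi_a[g](t)\cdot\tilde P_Lk_{\bar a}(t-s,D)\big(f\,\Psi_a[g'](s)\big)\Big]=J_L(t,s,D)f, \tag{14}$$

where

$$J_L(t,s,q)=(2\pi)^{-3}\int(p_Lgg')(\ell)\,\Sigma_a(s,t,\ell)\,\tilde p_L(q+\ell)\,k_{\bar a}(t-s,q+\ell)\,d\ell .$$

Indeed, taking the expectation multiplies the convolution kernel of $\tilde P_Lk_{\bar a}$ by the covariance.

The next lemma is the only place where $c_1\neq c_2$ is used.

**Lemma 1.** *We have $|J_L|\lesssim L^{2\mu_a}$. There is $\delta\in(0,1)$ such that, for $0\le r\le t$ and $\lambda\in\mathbb R$,*

$$\Big|\int_r^tJ_L(t,s,q)e^{i\lambda s}\,ds\Big|\lesssim L^{2\mu_a-1}\qquad\text{if }\ \langle q\rangle+|\lambda|\le\delta L .$$

*Proof.* The integrand defining $J_L$ is $O(L^{2\mu_a-3})$ on a set of volume $O(L^3)$. This gives the first bound.

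For the second, small $\delta$ forces $|\ell|\sim|q+\ell|\sim L$. The last term in (13) contributes $O(L^{2\mu_a-1})$ by absolute values. Expand the rest into exponentials. This gives amplitudes $O(L^{2\mu_a-3})$ multiplying $\int_r^tse^{is\Phi}ds=O(|\Phi|^{-1})$, where $\Phi=\lambda\pm\omega_a(\ell)\pm\omega_{\bar a}(q+\ell)$. For small $\delta$,

$$|\Phi|\ge|c_1-c_2||\ell|-C(\langle q\rangle+|\lambda|)\gtrsim L .$$

Integrating in $\ell$ finishes the proof. ∎

### The fields

Put $G_a=V_{\bar a}\circ\Psi_a$.

**Lemma 2.** *We have $\|P_MF(t,x)\|_{L^2(\Omega)}\lesssim M^{-e}$ for the following fields $F$ and exponents $e$.*

| $F$ | $\Psi_a$ | $\Theta$ | $V_a$ | $\partial_tV_a$ | $G_a$ |
|---|---|---|---|---|---|
| $e$ | $-\frac12-\mu_a$ | $-1-\mu$ | $\frac12-\mu$ | $-\frac12-\mu$ | $-\mu-\mu_a$ |

*Proof.* The first two bounds follow from $\mathsf S[\Psi_a]\lesssim\langle q\rangle^{2\mu_a-2}$ and

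$$\mathsf S[\Theta]\lesssim\langle\cdot\rangle^{2\mu_1-2}*\langle\cdot\rangle^{2\mu_2-2}\lesssim\langle q\rangle^{2\mu-1}.$$

*The Picard term.* We claim that

$$\mathsf S[\partial_t^jV_a(t)](q)\lesssim\langle q\rangle^{2j-4+2\mu},\qquad j=0,1. \tag{15}$$

By the Wiener isometry, the left side is at most a constant times

$$\int\langle\ell\rangle^{2\mu_1}\langle q-\ell\rangle^{2\mu_2}\sup_{r,r'\le t}\Big|\int_{\max(r,r')}^t\partial_t^jk_a(t-s,q)\,k_1(s-r,\ell)\,k_2(s-r',q-\ell)\,ds\Big|^2d\ell .$$

For $|q|\le1$ this is $O(1)$ by absolute values. For $|q|\ge1$ put $\varrho_1=|\ell|$ and $\varrho_2=|q-\ell|$. Then $d\ell=2\pi|q|^{-1}\varrho_1\varrho_2\,d\varrho_1d\varrho_2$ on the region $|\varrho_1-\varrho_2|\le|q|\le\varrho_1+\varrho_2$. Expanding into exponentials and integrating in $s$ gives the bound

$$|q|^{2j-3}\sum_{\pm,\pm}\iint\frac{\langle\varrho_1\rangle^{2\mu_1}\langle\varrho_2\rangle^{2\mu_2}}{\varrho_1\varrho_2}\,\frac{d\varrho_1\,d\varrho_2}{\langle\omega_a(q)\pm c_1\varrho_1\pm c_2\varrho_2\rangle^{2}} .$$

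By symmetry it suffices to treat $\varrho_1\le\varrho_2$. There $\varrho_2\gtrsim\varrho_1+|q|$, and $\varrho_2$ lies in an interval of length $2\varrho_1$. The last factor therefore has $\varrho_2$-integral $O(\min(1,\varrho_1))$. We are left with

$$|q|^{2j-3}\int_0^\infty\langle\varrho_1\rangle^{2\mu_1-1}(\varrho_1+|q|)^{2\mu_2-1}d\varrho_1\lesssim|q|^{2j-4+2\mu},$$

since $\mu_1>0$ and $2\mu<1$. This proves (15), and with it the third and fourth bounds.

*The cubic term.* Write $G_a=\sum_LG_{a,L}$ with $G_{a,L}=\tilde P_LV_{\bar a}\,P_L\Psi_a$. The previous bounds, Hölder's inequality and the equivalence of moments give $\|G_{a,L}(t,x)\|_{L^2(\Omega)}\lesssim L^{\mu+\mu_a}$. So the terms $L\le CM$ contribute $O(M^{\mu+\mu_a})$ to $P_MG_a$, for any fixed $C$.

Now let $L>CM$ with $C$ large. Given $W_{\bar a}$, the two factors of $G_{a,L}$ are centred and jointly Gaussian. Apply (6) conditionally, and then (15):

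$$\mathbb E|P_M(G_{a,L}-\mathbb E_aG_{a,L})|^2\lesssim M^3\,\|\mathsf S[\tilde P_LV_{\bar a}]\|_{L^\infty}\|\mathsf S[P_L\Psi_a]\|_{L^1}\lesssim M^3L^{-3+2\mu+2\mu_a}.$$

By (14), $\mathbb E_aG_{a,L}(t)=\int_0^tJ_L(t,s,D)\Psi_{\bar a}(s)\,ds$. On the support of $p_M$, Lemma 1 with $\lambda=\pm\omega_{\bar a}(q)$ bounds its spectral density by

$$\langle q\rangle^{2\mu_{\bar a}}\int_0^t\Big|\int_r^tJ_L(t,s,q)k_{\bar a}(s-r,q)\,ds\Big|^2dr\lesssim\langle q\rangle^{2\mu_{\bar a}}|q|^{-2}L^{4\mu_a-2}.$$

Hence

$$\|P_MG_{a,L}\|_{L^2(\Omega)}\lesssim M^{3/2}L^{-3/2+\mu+\mu_a}+M^{1/2+\mu_{\bar a}}L^{-1+2\mu_a}.$$

The sum over $L>CM$ is $O(M^{\mu+\mu_a})$. ∎

### The operators

By definition, $\mathcal T_{ab}w(t)=\int_0^tA(t,s)w(s)\,ds$, where $A=\sum_{N,L}A_{NL}S_N$ and

$$A_{NL}(t,s)f=\chi\,P_L\Psi_a(t)\cdot\tilde P_Lk_{\bar a}(t-s,D)\big[\chi\,P_N\Psi_b(s)\,f\big].$$

This formula makes sense for all $s,t\in[0,1]$. Put $B=A-\mathbb EA$ and $B_{NL}=A_{NL}-\mathbb EA_{NL}$.

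**Lemma 3.** *For $p<\infty$ and $s,t\in[0,1]$,*

$$\big\|\,\|B(t,s)\|_{H^\theta\to H^{-\theta}}\big\|_{L^p(\Omega)}\lesssim_p1 .$$

*Moreover,*

$$\|\mathcal D_aw\|_{C_TH^{-\theta}}\lesssim\|w\|_{C_TL^2}+\|\partial_tw\|_{C_TH^{-1}} .$$

*Proof.* Let $p\ge2$, let $\eta>0$ be small, and put $\Pi_{NL}=N^{1/2+\mu_b}L^{-1/2+\mu_a}$.

*Step 1: Hölder's inequality.* We have $\|A_{NL}\|_{L^2\to L^2}\lesssim L^{-1}\|P_L\Psi_a(t)\|_*\|P_N\Psi_b(s)\|_*$. By (12) and Lemma 2,

$$\big\|\,\|B_{NL}\|_{L^2\to L^2}\big\|_{L^p(\Omega)}\lesssim(NL)^\eta\,\Pi_{NL}. \tag{16}$$

*Step 2: one variance.* Let $\mathsf k$ be the convolution kernel of $\tilde P_Lk_{\bar a}(t-s,D)$. By Plancherel's theorem, $\|\mathsf k\|_{L^2}^2\lesssim L$. Up to a constant, the Fourier kernel $\hat B_{NL}(n,q)$ of $B_{NL}$ is the centred version of

$$\iint H(x,x')\,P_L\Psi_a(t,x)\,P_N\Psi_b(s,x')\,dx\,dx',\qquad H(x,x')=e^{-in\cdot x+iq\cdot x'}\chi(x)\,\mathsf k(x-x')\,\chi(x').$$

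By (6), we may bound its variance as if the two fields were independent. Plancherel's theorem on $\mathbb R^6$ then gives, uniformly in $n$ and $q$,

$$\mathbb E|\hat B_{NL}(n,q)|^2\lesssim\|\mathsf S[P_L\Psi_a]\|_{L^\infty}\|\mathsf S[P_N\Psi_b]\|_{L^\infty}\|H\|_{L^2}^2\lesssim L^{2\mu_a-2}N^{2\mu_b-2}L=N^{-3}\Pi_{NL}^2 .$$

Fix $\theta_1>3/2$. By Cauchy–Schwarz,

$$\|B_{NL}\|^2_{H^{\theta_1}\to H^{-\theta_1}}\lesssim\iint\langle n\rangle^{-2\theta_1}\langle q\rangle^{-2\theta_1}|\hat B_{NL}(n,q)|^2\,dn\,dq .$$

The weights are integrable. Minkowski's inequality and the equivalence of moments give

$$\big\|\,\|B_{NL}\|_{H^{\theta_1}\to H^{-\theta_1}}\big\|_{L^p(\Omega)}\lesssim N^{-3/2}\,\Pi_{NL}. \tag{17}$$

*Step 3: interpolation.* By (7), (16) and (17),

$$\big\|\,\|B_{NL}\|_{H^{\theta}\to H^{-\theta}}\big\|_{L^p(\Omega)}\lesssim N^{\frac12+\mu_b+\eta-\frac{3\theta}{2\theta_1}}\,L^{-\frac12+\mu_a+\eta}.$$

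The sum over $L\gtrsim N$ is $O(N^{\mu_a+\mu_b+2\eta-3\theta/(2\theta_1)})$. Since $\theta>\mu_a+\mu_b$, this is summable in $N$ when $\eta$ is small and $\theta_1$ is close to $3/2$. The factors $S_N$ are uniformly bounded on $H^\theta$.

It remains to treat $L\ll N$. The product $P_N\Psi_b\,S_Nf$ has spectrum in $|q|\sim N$. So in $A_{NL}S_Nf$ we may replace the inner $\chi$ by its part at frequencies $\gtrsim N$, which is $O(N^{-10}\langle x\rangle^{-1})$. Step 1 then gains a factor $N^{-10}$, and these terms are summable as well. This proves the first assertion.

*Step 4: the mean.* Let $b=a$. By (14), with $p_Ng'$ in place of $g'$, we have $\mathbb EA_{NL}=\chi J_L(t,s,D)\chi$. This vanishes unless $N\sim L$. Put $f=\chi S_Nw$.

For $\langle q\rangle>\delta L$ we use $\langle q\rangle^{-\theta}|J_L|\lesssim L^{2\mu_a-\theta}$. For $\langle q\rangle\le\delta L$ we write

$$\int_0^tJ_L\hat f(s,q)\,ds=\hat f(0,q)\int_0^tJ_L\,ds+\int_0^t\partial_r\hat f(r,q)\int_r^tJ_L\,ds\,dr,$$

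and use Lemma 1 with $\lambda=0$, together with $\langle q\rangle^{-\theta}L^{-1}\le L^{-\theta}\langle q\rangle^{-1}$. The two cases give

$$\Big\|\int_0^tJ_L(t,s,D)f(s)\,ds\Big\|_{H^{-\theta}}\lesssim L^{2\mu_a-\theta}\big(\|w\|_{C_TL^2}+\|\partial_tw\|_{C_TH^{-1}}\big).$$

This is summable because $\theta>2\mu_a$. ∎

## 5. Removing the cutoff: proof of (a)

Take two cutoff symbols $\pi,\pi'$ at scales comparable to $\Lambda$, possibly from different families. Let $\mathsf d(t)$ be the difference between the two resulting versions of one of the following objects:

- a field $F$ from Lemma 2, measured in $\mathcal C_*^{e-\varepsilon}$;
- the kernel $B(t,s)$ for a fixed $s$, measured in the operator norm $H^\theta\to H^{-\theta}$.

Each object is multilinear in at most three symbols. So $\mathsf d$ is a sum of at most three terms, each containing one symbol of the form

$$(\pi-\pi')h_a=O\big(\Lambda^{-\varepsilon}\langle q\rangle^{\mu_a}\big).$$

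By Lemmas 2 and 3 and (12),

$$\mathbb E\|\mathsf d(t)\|^p\lesssim_p\Lambda^{-\varepsilon p}.$$

We also have the crude bound $\mathbb E\|\partial_t\mathsf d(t)\|^p\lesssim_p\Lambda^{Cp}$, with $C$ independent of $p$. Indeed, all frequencies are $O(\Lambda)$, the fields $\Psi_a$ and $\partial_t\Psi_a$ have variance $O(\Lambda^4)$, and $\partial_t^2V_a=\Theta-\omega_a(D)^2V_a$. For the fields, apply Hölder's inequality and (12). For the kernel, apply Step 1 of Lemma 3 to the differentiated blocks.

The fundamental theorem of calculus gives

$$\sup_t\|\mathsf d(t)\|^p\le\int_0^1\|\mathsf d\|^p\,dt+p\int_0^1\|\mathsf d\|^{p-1}\|\partial_t\mathsf d\|\,dt .$$

The expectation of the right side is $O(\Lambda^{-\varepsilon(p-1)+C})$. For large $p$, and therefore for every $p<\infty$,

$$\big\|\sup_t\|\mathsf d(t)\|\,\big\|_{L^p(\Omega)}\lesssim_p\Lambda^{-\varepsilon/2}. \tag{18}$$

Integrating (18) in $s$ gives the same bound for the difference of the operators $\mathcal B_{ab}:C_1H^\theta\to C_1H^{-\theta}$. The difference of the operators $\mathcal D_a$ is $O(\Lambda^{-\varepsilon})$ directly from Lemma 3. Since $\theta<\sigma<\frac14<1-s_2$, both bounds hold in $\mathcal L(E_1,C_1H^{s_2-1})$.

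For one reference family, the differences between scales $2^n$ and $2^{n+1}$ are thus summable, and all the objects converge. Any other cutoff can be compared with the reference cutoff at the nearest dyadic scale. So every family has the same limit, with error $O(\Lambda^{-\varepsilon/2})$ in each $L^p(\Omega)$. By Borel–Cantelli, convergence along $\Lambda=2^n$ is almost sure for every family.

It remains to read off the required properties.

*Fields.* Since $4\varepsilon<\kappa$, each exponent $e-\varepsilon$ strictly exceeds the one required in Section 2. By (10), this controls all the norms of $\Psi_a$, $V_a$, $\partial_tV_a$, $\chi\Theta$ and $\chi G_a$. Next,

$$\Gamma_a=\chi G_a-\chi\big(((1-\rho)V_{\bar a})\circ\Psi_a\big).$$

By (11), the last term is a bounded bilinear map $\mathfrak T\times\mathcal C_*^{-1}\to L^2\cap L^\infty$. So it converges too. The equations $\Box_a\Psi_a=\xi_a$ and $\Box_aV_a=\Theta$ follow by passing to the limit in distributions.

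*Operators.* Both $\mathcal D_a$ and $\mathcal B_{ab}$ converge in $\mathcal L(E_1,C_1H^{s_2-1})$, which controls all the operator norms in $\|\cdot\|_1$. Causality passes to the limit.

Let $I\subset[0,1]$ be an interval. Consider inputs on $I$ with zero Cauchy data at the left endpoint, or arbitrary inputs if $0\in I$. Extend them by zero to the left and by (4) to the right. This shows that the restrictions of $\mathcal D_a$ and $\mathcal B_{ab}$ to $I$ are uniformly bounded into $C(I;H^{s_2-1})$. Their norms into $L^1(I;b^{\sigma-1})$ are therefore $O(|I|)$. These are the subinterval conditions of [10, Definition 5.3].

*Measurability.* At a fixed cutoff, all the data depend continuously on the band-limited fields $\Psi_1,\Psi_2$. These lie in the separable Banach space of continuous functions on $[0,1]\times\mathbb R^3$ that are $o(\langle x\rangle^{1/3})$. So the data and their limits are strongly measurable. ∎

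## 6. The fixed point

This section is deterministic, and $\Xi$ is any enhanced datum for a fixed pair. Write $\|Z\|_t=\|Z\|_{\mathcal Z_t}$, $\mathbf z=(\Xi,Z)$ and $\|\mathbf z\|_t=\|\Xi\|_t+\|Z\|_t$.

Every term of $F_X$ and $F_Y$ other than $\Gamma_a$ is quadratic in $\mathbf z$. So

$$(F_X,F_Y)=(0,\Gamma_1+\Gamma_2)+Q(\mathbf z,\mathbf z)$$

for a symmetric, causal, bilinear map $Q$. By (3), $\|\Gamma_a\|_{L^1_tH^{s_2-1}}\lesssim\|\Xi\|_t$.

**Lemma 4.** *For $0\le r<t\le T$,*

$$\|\mathbf 1_{[r,t]}Q(\mathbf z,\mathbf z')\|_{\mathcal F_t}\lesssim(t-r)^{1/4}\|\mathbf z\|_t\|\mathbf z'\|_t .$$

*Proof.* By (3), (10) and the Leibniz rule,

$$\|U_a\|_{C_tH^{1/4}\cap C^1_tH^{-3/4}}+\|\rho U_a\|_{L^4_tW^{\gamma,8/3}}\lesssim\|\mathbf z\|_t. \tag{19}$$

The first norm controls $\|U_a\|_{E_t}$. We bound each term of $Q$ by $\|\mathbf z\|_t\|\mathbf z'\|_t$, splitting $\Psi_b=\rho\Psi_b+(1-\rho)\Psi_b$.

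- By (8), $U'\prec\rho\Psi_b$ is bounded in $L_t^\infty H^{s_1-1}$, since $s_1-1<-\alpha$.
- By (8), $U'\succ\rho\Psi_b$ and $Y'\circ\rho\Psi_b$ are bounded in $L_t^\infty H^{s_2-1}$, since $s_2-1<\frac14-\alpha$ and $s_2>\alpha$.
- After multiplication by $\chi$, the same three products with $(1-\rho)\Psi_b$ are bounded in $L^\infty_tL^2$. This follows from (11) and $\sum_N\|P_Nf\|_{L^2}\lesssim\|f\|_{H^{1/4}}$.
- The term $\mathcal T_{ab}U'_{\bar b}$ is bounded in $L^\infty_tH^{s_2-1}$ by the definition of $\|\Xi\|_t$.
- The term $\chi U_1U_2'=\chi(\rho U_1)(\rho U_2')$ is bounded in $L^2_tW^{\gamma,4/3}$ by the Leibniz rule.

Hölder's inequality on $[r,t]$ gives a factor $t-r$ in the first four cases and $(t-r)^{1/4}$ in the last. ∎

Put $d=\|\Xi-\Xi'\|_T+\|y-y'\|$. We have $Q(\mathbf z,\mathbf z)-Q(\mathbf z',\mathbf z')=Q(\mathbf z+\mathbf z',\mathbf z-\mathbf z')$. Hence Lemma 4 and (9) give a constant $C_0\ge1$, independent of $T$, with

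$$\|\mathscr P_{\Xi,y}Z-\mathscr P_{\Xi',y'}Z'\|_T\le C_0d+C_0T^{1/4}(\|\mathbf z\|_T+\|\mathbf z'\|_T)(d+\|Z-Z'\|_T). \tag{20}$$

**Lemma 5.** *Let $R_T=(12C_0^2T^{1/4})^{-1}$.*

*(i) If $\|\Xi\|_T+\|y\|\le R_T$, then $\mathscr P_{\Xi,y}$ is a $\frac12$-contraction of the closed ball of radius $2C_0R_T$ in $\mathcal Z_T$. On this set of data, the fixed point is $(2C_0+1)$-Lipschitz in $(\Xi,y)$.*

*(ii) For data of any size, there is at most one fixed point $Z$ in $\mathcal Z_T$. If it exists, then for small $d$ the map $\mathscr P_{\Xi',y'}$ has a fixed point $Z'$ with $\|Z-Z'\|_T=O(d)$.*

*Proof.* (i) On the ball, $\|\mathbf z\|_T\le3C_0R_T$, so $C_0T^{1/4}\|\mathbf z\|_T\le\frac14$. Taking the primed variables to be zero in (20) gives $\|\mathscr P_{\Xi,y}Z\|_T\le\frac74C_0R_T$. For two sets of data, the right side of (20) is at most $(C_0+\frac12)d+\frac12\|Z-Z'\|_T$. Both claims follow.

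(ii) Suppose $\|\Xi\|_T,\|Z\|_T,\|Z'\|_T\le R$. The difference of the two sources is $Q\big((2\Xi,Z+Z'),(0,Z-Z')\big)$. Split it at time $t-h$ and apply Lemma 4 to each part:

$$\|\mathscr P_{\Xi,y}Z-\mathscr P_{\Xi,y}Z'\|_t\le C_R\big(\|Z-Z'\|_{t-h}+h^{1/4}\|Z-Z'\|_t\big).$$

The first term is absent if $t\le h$.

Following Bielecki [3], use the equivalent norm $|Z|_\lambda=\sup_{0<t\le T}e^{-\lambda t}\|Z\|_t$. Choose $h$ and then $\lambda$ so that $C_R(e^{-\lambda h}+h^{1/4})\le\frac12$. Then every $\mathscr P_{\Xi,y}$ with $\|\Xi\|_T\le R$ is $\frac12$-Lipschitz for $|\cdot|_\lambda$ on $\{\|Z\|_T\le R\}$. Since $R$ is arbitrary, fixed points are unique.

If $Z$ is a fixed point, take $R=1+\|\mathbf z\|_T$. By (20), $|\mathscr P_{\Xi',y'}Z-Z|_\lambda=O(d)$. So for small $d$, the map $\mathscr P_{\Xi',y'}$ is a $\frac12$-contraction of $\{Z':|Z'-Z|_\lambda\le e^{-\lambda}\}$. Its fixed point is within $O(d)$ of $Z$. ∎

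## 7. Proof of (b)–(e)

Let $\Xi$ be the limit from (a), and define

$$\tau=\Big(12C_0^2\big(1+\|y\|+\sup_{t\le1}\|\Xi\|_t\big)\Big)^{-4}.$$

The supremum is a continuous seminorm of $\Xi$, so $\tau$ is measurable and almost surely positive. If $T<\tau$, then all data within distance $1$ of $(\Xi,y)$ satisfy the hypothesis of Lemma 5(i).

**Proof of (b) and (c).** Lemma 5 gives (c), existence and uniqueness. On $\{T<\tau\}$ the fixed point is a Lipschitz function of $\Xi$, so it is strongly measurable. Causality and uniqueness give consistency in $T$. In the interior of $\{\chi=1\}$,

$$\Box_au_a=\Box_a\Psi_a+\Box_aV_a+\Box_a(X_a+Y_a)=\xi_a+\Theta+F_X+F_Y=\xi_a+\mathcal N .$$

**Proof of (d).** First consider a fixed point at finite cutoff, dropping the index $\Lambda$. Since $X_{\bar a}=I_{\bar a}F_X$, definition (5) gives

$$\chi(U_{\bar a}\circ\Psi_a)=\Gamma_a+\sum_b\mathcal T_{ab}U_{\bar b}+\chi(Y_{\bar a}\circ\Psi_a).$$

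Adding the two paraproducts and using $\chi\rho=\chi$, we find

$$\mathcal N=\chi(\Theta+U_2\Psi_1+U_1\Psi_2+U_1U_2)=\chi u_1u_2 . \tag{21}$$

Consequently

$$u_a=\rho(\Psi_a+V_a)+y_a^{\rm lin}+I_a\big(\chi(u_1u_2-\Theta)\big). \tag{22}$$

This is the localized cutoff equation of [10]. In the interior of $\{\chi=1\}$ it is (1) with forcing $\pi_\Lambda(D)\xi_a$.

Now put

$$\Omega_{n,T}=\{\|\Xi_{\Lambda_n}\|_T+\|y_{\Lambda_n}\|\le R_T\},\qquad d_n=\sup_{t\le1}\|\Xi_{\Lambda_n}-\Xi\|_t+\|y_{\Lambda_n}-y\| .$$

On $\Omega_{n,T}$, Lemma 5(i) gives a strongly measurable fixed point $Z_n$. By Section 5, and dominated convergence for the Cauchy data, $d_n\to0$ in probability. For $\Lambda_n=2^n$ the convergence is almost sure.

If $T<\tau$ and $d_n<1$, then $\Omega_{n,T}$ occurs and $\|Z_n-Z\|_T\le(2C_0+1)d_n$. The sources then converge by Lemma 4, and the fields converge by (10) and (19). The products converge by (21) and the convergence of $\chi\Theta_{\Lambda_n}$. This proves both parts of (d).

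**Proof of (e).** Let two pairs be adapted to $(K,T)$. For $t\le T$ put

$$\mathcal Q_t=\{(s,x):0\le s\le t,\ \operatorname{dist}(x,K)<1+c_*(T-s)\}.$$

Both pairs equal $1$ on $\mathcal Q_T$. By finite propagation, $I_aF|_{\mathcal Q_t}$ depends only on $F|_{\mathcal Q_t}$.

Suppose first that both pairs have fixed points at the same finite cutoff, with fields $u_a$ and $u_a'$. By (22),

$$u_a-u_a'=I_a\big(\mathbf 1_{\mathcal Q_t}(u_1u_2-u_1'u_2')\big)\qquad\text{on }\mathcal Q_t .$$

Put $f=|u_1-u_1'|+|u_2-u_2'|$ and $g=|u_2|+|u_1'|$. By (9),

$$\|f\|_{L^4(\mathcal Q_t)}\le C\|fg\|_{L^{4/3}(\mathcal Q_t)} .$$

The right side is finite, because $f,g\in L^{8/3}(\mathcal Q_T)$ by (19) and the continuity of the cutoff fields $\Psi_a$. If $f=0$ on $\mathcal Q_r$, Hölder's inequality gives

$$\|f\|_{L^4(\mathcal Q_t)}\le C\|g\|_{L^2(\mathcal Q_t\setminus\mathcal Q_r)}\|f\|_{L^4(\mathcal Q_t)} .$$

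Divide $[0,T]$ into finitely many intervals on which $C\|g\|_{L^2}<1$. By induction, $f=0$ on $\mathcal Q_T$.

Finally, work on the event of probability one where the data of both pairs converge along one dyadic cutoff sequence. Suppose both limiting maps have fixed points in $\mathcal Z_T$. By Lemma 5(ii), the cutoff fixed points exist on $[0,T]$ for large $\Lambda$ and converge to them. Hence $u_a=u_a'$ on $\mathcal Q_T$, and there

$$\mathcal N=\Box_1u_1-\xi_1=\mathcal N' .$$

Applying this to the countably many pairs $(\chi_n,\rho_n)$ gives the compatible family. The properties of $\tau_K$ follow from its definition. ∎
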